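\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Remarks}[Theorem]{Remarks}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dm}{\,{\rm d}\mu_g}

\title{A Poincar\'e Formula under Nonnegative Scalar Curvature\\ and Rigidity in Every Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Poincar\'e-type inequality on the mean convex boundary of a compact three-manifold, assuming only that the scalar curvature is nonnegative. It follows that the manifold is flat as soon as the mean curvature of its boundary dominates that of some isometric immersion into a Euclidean space, whatever the genus and the codimension. For spherical boundaries, we obtain the inequality of Miao and Wang without any assumption on the Ricci curvature, and we extend B\"ar's bound for the untwisted Dirac operator by the Willmore energy to every codimension.
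\end{abstract}

\section{Introduction}

How large can the mean curvature of a boundary be, once its intrinsic metric and a lower bound on the interior curvature are given? Sharp answers are obtained by comparison with an isometric copy of the boundary in Euclidean space, and we begin by recalling them. Let $(M^{n+1},g)$ be a compact spin manifold with nonnegative scalar curvature, whose boundary has mean curvature $H>0$. If $\partial M$ is isometric to a strictly convex hypersurface of $\R^{n+1}$ with mean curvature $H_0$, then Shi and Tam \cite{ST} proved that
\[
\int_{\partial M}H\dm\leq\int_{\partial M}H_0\dm .
\]
For $n=2$, this is the positivity of the Brown--York mass for boundaries of positive Gauss curvature.

Hijazi and Montiel \cite{HM} were able to dispense with convexity. They showed that the Dirac operator $D$ of the boundary satisfies
\begin{equation}\label{eq:HM}
\frac{n^2}{4}\int_{\partial M}H|\varphi|^2\dm\leq\int_{\partial M}\frac{|D\varphi|^2}{H}\dm
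\end{equation}
for every spinor field $\varphi$, and deduced that
\begin{equation}\label{eq:main}
\int_{\partial M}H\dm\leq\int_{\partial M}\frac{|H_0|^2}{H}\dm
\end{equation}
for every isometric immersion into $\R^{n+1}$ which induces the same spin structure as $M$; see also \cite{Ra}. Their argument needs codimension one. Otherwise, a parallel spinor restricts to a spinor twisted by the normal bundle, to which \eqref{eq:HM} does not apply. This is a serious restriction, since a closed surface need not have any smooth isometric immersion into $\R^3$.

By Nash's theorem \cite{Na}, an isometric immersion into some $\R^N$ always exists. Miao and Wang \cite{MW} proved \eqref{eq:main} for all such immersions, $H_0$ being the mean curvature vector, but under the much stronger assumption $\mathrm{Ric}\geq0$. This extended a theorem of Hang and Wang \cite{HW}, according to which $\mathrm{Ric}\geq0$ and $H\geq|H_0|$ force $M$ to be flat. The inequality is obtained by applying the Poincar\'e-type inequality of \cite{MTX,MW},
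\begin{equation}\label{eq:MTX}
\int_{\partial M}\langle S\nabla f,\nabla f\rangle\dm\leq\int_{\partial M}\frac{(\Delta f)^2}{nH}\dm ,
\end{equation}
to the coordinate functions; here $S$ is the Weingarten map. Ginoux, Habib and Raulot \cite{GHR} carried this approach over to differential forms, assuming the Weitzenb\"ock curvature on $p$-forms to be nonnegative. More recently, the total mean curvature has been bounded under a lower bound on the scalar curvature for arbitrary boundary metrics \cite{Ba26,Ch,FHH}. Those estimates do not compare $H$ with the mean curvature vector of an immersion of higher codimension.

We show here that, in dimension three, one can have both the curvature assumption of Hijazi and Montiel and the arbitrary codimension of Miao and Wang. Let $M^3$ have nonnegative scalar curvature, and let $\partial M$ be isometrically immersed in $\R^N$. We prove that \emph{$H\geq|H_0|$ forces $M$ to be flat}, with no condition on $N$, on the genus or on spin structures, see Theorem~\ref{t:rigidity}. If $\partial M$ is a sphere with $H>0$, then \emph{inequality \eqref{eq:main} holds, with equality only for flat $M$}, see Corollary~\ref{c:main}. We also obtain
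\begin{equation}\label{eq:Willmore}
\lambda_1(D)^2\,\mathrm{Area}(\Sigma)\leq\int_\Sigma|H_0|^2\dm
\end{equation}
for every two-sphere $\Sigma$ immersed in $\R^N$, where $\lambda_1(D)$ is the first positive Dirac eigenvalue, see Theorem~\ref{t:sphere}. B\"ar \cite{Ba98} proved \eqref{eq:Willmore} for $N=3$; for $N>3$, his estimate concerns the operator twisted by the normal bundle.

All these results come from a substitute for \eqref{eq:MTX}, stated in Theorem~\ref{t:Poincare}. The Reilly formula for functions is useless when the Ricci curvature has no sign. Instead, we minimize the first eigenvalue of a weighted Dirac operator over a torus of flat line bundles extending to $M$. We show that a minimizing spinor has no zeros, and that its energy-momentum tensor satisfies \eqref{eq:MTX} in place of $S$, up to a weight. The method is specific to two-dimensional boundaries. We settle neither the higher-dimensional case nor the unweighted inequality \eqref{eq:main} in positive genus.

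Section~\ref{s:prelim} fixes the notations and recalls the two results that we use. The Poincar\'e-type inequality is proved in Section~\ref{s:Poincare}, and Section~\ref{s:appl} contains its geometric consequences.

\section{Preliminaries and notations}\label{s:prelim}

Let $(\Sigma,g)$ be a closed connected oriented Riemannian surface of genus $\gamma$. Metrics, immersions and weights are smooth. We identify vector fields with $1$-forms and omit the measure ${\rm d}\mu_g$ from integrals. Let $J$ be the rotation by $\pi/2$, so that $\curl V=-\dv JV$ and $\curl JV=\dv V$, and let $\Delta=-\dv\nabla$. The space $\mathcal H$ of harmonic $1$-forms is $J$-invariant and has dimension $2\gamma$. If $\iota_0=(x_1,\dots,x_N)\colon\Sigma\to\R^N$ is an isometric immersion with mean curvature vector $H_0$, then
\begin{equation}\label{eq:immersion}
\sum_{j=1}^N{\rm d}x_j\otimes{\rm d}x_j=g,\qquad\sum_{j=1}^N(\Delta x_j)^2=4|H_0|^2 .
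\end{equation}

Fix a spin structure on $\Sigma$. On spinors, $\langle\cdot\,,\cdot\rangle$ denotes the real part of the Hermitian product. If $(e_1,e_2)$ is a positive orthonormal frame and $\omega=e_1\cdot e_2$, then $\omega\cdot X=JX=-X\cdot\omega$ in the Clifford algebra. The spinor bundle has real rank $4$ and, for $\psi\neq0$, the spinors
\begin{equation}\label{eq:basis}
\psi,\qquad\omega\cdot\psi,\qquad e_1\cdot\psi,\qquad e_2\cdot\psi
\end{equation}
form an orthogonal basis whose elements have length $|\psi|$. For $\alpha\in\mathcal H$, let $D_\alpha=D+i\alpha\,\cdot$ be the Dirac operator of the connection $\nabla^\alpha=\nabla+i\alpha$. It is self-adjoint and anticommutes with $\omega$.

We call a subspace $\Lambda\subset\mathcal H$ \emph{admissible} if it has dimension $\gamma$ and is spanned by forms with integral periods. On the sphere, $\Lambda=0$. Given an admissible $\Lambda$ and a positive function $U$, define $\lambda(U)\geq0$ by
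\begin{equation}\label{eq:lambda}
\lambda(U)^2=\inf_{\alpha\in\Lambda}\ \inf_{\varphi\neq0}\ \frac{\int_\Sigma U^{-1}|D_\alpha\varphi|^2}{\int_\Sigma U|\varphi|^2}.
\end{equation}
Clearly, $\lambda$ is nonincreasing in $U$ and $\lambda(cU)=\lambda(U)/c$ for constants $c>0$. Adding to $\alpha$ a form with periods in $2\pi\mathbb Z$ changes $D_\alpha$ by a gauge transformation, so the infimum is attained. The operator $U^{-1}D_\alpha$ is self-adjoint for the measure $U\dm$ and has symmetric spectrum. Hence, if $\lambda(U)=1$, there are $\alpha\in\Lambda$ and a nonzero smooth spinor field $\psi$ such that
\[
D_\alpha\psi=U\psi .
\]
When $\lambda(U)=1$, any such pair $(\alpha,\psi)$ is called a \emph{ground state} for $U$.

From now on, $(M^3,g)$ is a compact connected oriented Riemannian manifold with smooth nonempty boundary, inward unit normal $\nu$, Weingarten map $S=-\nabla\nu$ and mean curvature $H=\frac12\tr S$. We need \eqref{eq:HM} with a flat twist. The proof is that of Hijazi and Montiel \cite[Propositions~9 and~10]{HM}.

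\begin{Lemma}\label{l:HM}
Assume that $\mathrm{Scal}\geq0$ on $M$, that $H\geq0$ along $\partial M$ and that $M$ is not flat. Then every component $\Sigma$ of $\partial M$ carries a spin structure and an admissible subspace such that $\lambda(H+\varepsilon)\geq1$ for some $\varepsilon>0$.
\end{Lemma}

\begin{proof}
Choose a spin structure on $M$ and give $\Sigma$ the induced one. The kernel of $H_1(\Sigma;\mathbb Q)\to H_1(M;\mathbb Q)$ is isotropic for the intersection form. Its annihilator, which is the image of $H^1(M;\mathbb Q)$ in $H^1(\Sigma;\mathbb Q)$, thus has dimension at least $\gamma$. So there are closed forms $a_1,\dots,a_\gamma$ on $M$ with integral periods whose restrictions to $\Sigma$ are harmonic and linearly independent. Let $\Lambda$ be the span of these restrictions. It is enough to consider $\alpha=a|_\Sigma$, where $a=\sum t_ja_j$ and $t\in[0,2\pi]^\gamma$.

The connection $\nabla^a=\nabla+ia$ on the spinor bundle of $M$ is locally gauge equivalent to $\nabla$. A nonzero $\nabla^a$-parallel spinor would therefore make $M$ Ricci-flat, hence flat. By Rellich's theorem and the trace theorem, there is $\varepsilon>0$, independent of $t$, such that $\int_M|\nabla^a\Psi|^2\geq\varepsilon\int_\Sigma|\Psi|^2$ for all $\Psi$. If $\Psi$ is harmonic for the Dirac operator of $\nabla^a$, the integrated Schr\"odinger--Lichnerowicz formula gives
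\begin{equation}\label{eq:Lich}
\varepsilon\int_\Sigma|\Psi|^2\leq\int_M\Big(|\nabla^a\Psi|^2+\frac{\mathrm{Scal}}4|\Psi|^2\Big)=\int_{\partial M}\big(\langle D_a\Psi,\Psi\rangle-H|\Psi|^2\big),
\end{equation}
where $D_a$ is the twisted Dirac operator of $\partial M$, equal to $D_\alpha$ on $\Sigma$.

The projections $P_\pm=\frac12(1\pm i\nu\,\cdot)$ satisfy $D_aP_\pm=P_\mp D_a$. Given $\varphi$ on $\Sigma$, there is a harmonic $\Psi$ with $P_+\Psi=P_+\varphi$ on $\Sigma$ and $P_+\Psi=0$ on the other components. Indeed, this boundary problem is elliptic and its adjoint is the one defined by $P_-$ \cite[Propositions~5--7]{HM}. A solution of either homogeneous problem vanishes on $\partial M$ by Green's formula, hence everywhere by \eqref{eq:Lich}. For this $\Psi$, inequality \eqref{eq:Lich} yields
\[
\int_\Sigma(H+\varepsilon)|P_+\varphi|^2\leq\int_\Sigma\big(2\langle D_\alpha P_+\varphi,P_-\Psi\rangle-(H+\varepsilon)|P_-\Psi|^2\big)\leq\int_\Sigma\frac{|P_-D_\alpha\varphi|^2}{H+\varepsilon}.
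\]
We conclude by adding the same inequality with $P_+$ and $P_-$ exchanged.
\end{proof}

The flat case is covered by the following theorem of Miao and Wang \cite[Theorem~1.2]{MW}.

\begin{Theorem}\label{t:MW}
Assume that $\mathrm{Ric}\geq0$ on $M$, that $H\geq0$ along $\partial M$ and that $H\not\equiv0$. Then $\partial M$ is connected, and every isometric immersion $\iota_0\colon\partial M\to\R^N$ satisfies $\int_{\partial M}H\leq\int_{\{H_0\neq0\}}|H_0|^2/H$. Equality implies the following statement.
\begin{itemize}
\item[{\rm(R)}] The manifold $M$ is flat, its boundary is connected, $H=|H_0|$, and the image of $\iota_0$ lies in a three-dimensional affine subspace. If $\iota_0$ is an embedding, then $M$ is isometric to a domain in $\R^3$.
\end{itemize}
\end{Theorem}

Connectedness is an assumption in \cite{MW}. As noted there, it is automatic here: otherwise, $M$ would be a Riemannian product with totally geodesic boundary \cite{Ic,Ka}.

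\section{A Poincar\'e-type inequality for ground states}\label{s:Poincare}

In this section, $\Sigma$ is a surface as above, with a spin structure and an admissible subspace $\Lambda$. No three-manifold is involved.

\begin{Theorem}\label{t:Poincare}
Let $U$ be a positive function on $\Sigma$ with $\lambda(U)=1$, and let $(\alpha,\psi)$ be a ground state for $U$. Then $\psi$ has no zeros. The endomorphism field $B$ defined by
\[
\langle BX,Y\rangle=-\frac{2}{|\psi|^4}\,\langle\nabla^\alpha_X\psi,Y\cdot\psi\rangle
\]
is symmetric, has trace $2U/|\psi|^2$, and satisfies
\begin{equation}\label{eq:Poincare}
\int_\Sigma\langle B\nabla f,\nabla f\rangle\leq\int_\Sigma\frac{(\Delta f)^2}{2U|\psi|^2}
\end{equation}
for every smooth function $f$ on $\Sigma$.
\end{Theorem}

\begin{proof}
Set $\rho=|\psi|^2$. For closed $1$-forms $V$ and $0\leq s<2$, we shall study the quadratic forms
\[
Q_s(V)=\int_\Sigma\Big(\frac{(\dv V)^2}{(2-s)U\rho}+\frac{sU}{\rho}|V|^2-\langle BV,V\rangle\Big),\qquad
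Q_2(V)=\int_\Sigma\Big(\frac{2U}{\rho}|V|^2-\langle BV,V\rangle\Big),
\]
the second one being used only for harmonic $V$. Inequality \eqref{eq:Poincare} says that $Q_0\geq0$ on exact forms. The idea is that the minimality of $(\alpha,\psi)$ prevents the index of $Q_s$ from changing for $0<s<2$, while at $s=2$ the problem is finite-dimensional.

\medskip\noindent\emph{Step 1: the second variation.} For a spinor field $\varphi$ of Sobolev class $W^{1,2}$ and $\beta\in\Lambda$, put
\[
r=(D_\alpha-U)\varphi+\beta\cdot\psi .
\]
We claim that
\begin{equation}\label{eq:second}
I(\varphi,\beta):=\int_\Sigma\Big(\frac{|r|^2}{U}+2\langle r+\beta\cdot\psi,\varphi\rangle\Big)\geq0 .
\end{equation}
For real $t$, let $\psi_t=\psi+it\varphi$ and $R_t=(D_{\alpha+t\beta}-U)\psi_t=itr-t^2\beta\cdot\varphi$. Since $\lambda(U)=1$,
\[
0\leq\int_\Sigma\Big(\frac{|D_{\alpha+t\beta}\psi_t|^2}{U}-U|\psi_t|^2\Big)=\int_\Sigma\Big(\frac{|R_t|^2}{U}+2\langle R_t,\psi_t\rangle\Big).
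\]
The right-hand side is a polynomial in $t$ which vanishes at $0$ and whose coefficient of $t^2$ is $I(\varphi,\beta)$. This proves \eqref{eq:second}.

\medskip\noindent\emph{Step 2: a first-order system.} We work on the set $\{\rho>0\}$. In the basis \eqref{eq:basis}, we have
\[
\nabla^\alpha_X\psi=\tfrac12\big(X(\log\rho)+\langle b,X\rangle\,\omega-AX\big)\cdot\psi
\]
for some vector field $b$, where $A=\rho B$. The equation $D_\alpha\psi=U\psi$ is equivalent to the symmetry of $A$ together with
\[
\tr A=2U,\qquad b=-J\nabla\log\rho .
\]
For a vector field $W$, we obtain
\begin{align*}
(D_\alpha-U)(W\cdot\psi)&=\big(-\dv W+(\curl W)\,\omega-2UW\big)\cdot\psi-2\nabla^\alpha_W\psi\\
&=\big(-\rho^{-1}\dv(\rho W)+\rho^{-1}\curl(\rho W)\,\omega+(A-2U)W\big)\cdot\psi .
\end{align*}
Let $\tau,\chi$ be real functions, let $V$ be a closed $1$-form, and consider
\begin{equation}\label{eq:phi}
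\varphi=\big(\tau+\chi\,\omega+\rho^{-1}JV\big)\cdot\psi .
\end{equation}
Since $(A-2U)J=-JA$, the corresponding spinor $r$ is
\[
r=\big((\rho^{-1}\dv V-2U\chi)\,\omega+\nabla\tau+\beta-J(\nabla\chi+BV)\big)\cdot\psi .
\]
Suppose that, for some $s\in(0,2]$,
\begin{equation}\label{eq:system}
\dv V=(2-s)U\rho\,\chi,\qquad\nabla\tau+\beta=J\Big(\nabla\chi+BV-\frac{sU}{\rho}V\Big).
\end{equation}
Then $r=-sU(\chi\,\omega+\rho^{-1}JV)\cdot\psi$. Moreover, $\langle\beta\cdot\psi,\varphi\rangle=\langle\beta,JV\rangle$. The zeros of $\psi$ are isolated, as we recall in the next step. So, provided that $\varphi\in W^{1,2}$, inequality \eqref{eq:second} becomes
\begin{equation}\label{eq:key}
0\leq I(\varphi,\beta)=2\int_\Sigma\langle\beta,JV\rangle-s(2-s)\int_\Sigma U\Big(\rho\chi^2+\frac{|V|^2}{\rho}\Big).
\end{equation}

\medskip\noindent\emph{Step 3: the spinor $\psi$ has no zeros.} By strong unique continuation, $\psi$ vanishes to a finite order $k$ at each of its zeros. Take an isothermal coordinate $z$ centered at such a point, and a unitary frame in which $\omega$ is diagonal. The leading Taylor term of $\psi$ solves the flat Dirac equation, so it has the form $\psi_0=(c_1z^k,c_2\bar z^k)$. Hence the zeros are isolated and $|\psi|$ is comparable to $|z|^k$. For $z\neq0$, the first derivatives of $\psi_0$ are real linear combinations of $\psi_0$ and $\omega\cdot\psi_0$. Thus $\langle\nabla^\alpha_X\psi,Y\cdot\psi\rangle=O(|z|^{2k})$, that is, $A$ is bounded.

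Let $Z$ be the divisor of zeros of $\psi$, counted with their orders, and let $d\geq0$ be its degree. Let $\mathcal K$ be the space of harmonic forms $V$ with $|V|=O(|\psi|)$. These are the real parts of the holomorphic $1$-forms vanishing on $Z$. Hence $\mathcal K$ is $J$-invariant and
\begin{equation}\label{eq:ell}
\dim\mathcal K=2\ell,\qquad\ell\geq\gamma-d .
\end{equation}
The form $Q_2$ is well defined on $\mathcal K$, and $Q_2(V)+Q_2(JV)=\int_\Sigma2U\rho^{-1}|V|^2>0$ for $V\neq0$. If $Q_2\leq0$ on a subspace $\mathcal V\subset\mathcal K$, then $\mathcal V\cap J\mathcal V=0$ and consequently
\begin{equation}\label{eq:half}
\dim\mathcal V\leq\ell .
\end{equation}

We now count the solutions of \eqref{eq:system} with $s=2$ and $V\in\mathcal K$. The first equation holds automatically. In terms of $F=\tau-i\chi$, the second one reads $\bar\partial F=\Xi(V,\beta)$, where $\Xi$ is real linear and $|\Xi(V,\beta)|=O(|\psi|^{-1})$. In other words, $\Xi(V,\beta)$ is a bounded $(0,1)$-form with values in the line bundle $\mathcal O(Z)$. By the Riemann--Roch theorem, the operator $\bar\partial\colon W^{1,2}\to L^2$ on $\mathcal O(Z)$ has complex index $d+1-\gamma$. The real vector space $\mathcal E$ of solutions $(V,\beta,F)\in\mathcal K\oplus\Lambda\oplus W^{1,2}(\mathcal O(Z))$ therefore satisfies
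\begin{equation}\label{eq:RR}
\dim\mathcal E\geq2\ell+\gamma+2(d+1-\gamma).
\end{equation}

Take such a solution. It is smooth away from $Z$, and $|F||\psi|\in L^2$. So the spinor $\varphi$ in \eqref{eq:phi} and the spinor $r$, computed away from $Z$, belong to $L^2$. Choose logarithmic cut-off functions $0\leq\zeta_j\leq1$ which vanish near $Z$, converge to $1$ away from $Z$, and satisfy $\|\nabla\zeta_j\|_{L^2}\to0$. They show that $(D_\alpha-U)\varphi=r-\beta\cdot\psi$ holds weakly on all of $\Sigma$, whence $\varphi\in W^{1,2}$. Since $V$ is harmonic and $|F||V|\in L^2$, they also show that $\int_\Sigma\langle\nabla\tau-J\nabla\chi,JV\rangle=0$. Pairing the second equation of \eqref{eq:system} with $JV$ thus gives $\int_\Sigma\langle\beta,JV\rangle=-Q_2(V)$, and \eqref{eq:key} reads
\[
0\leq I(\varphi,\beta)=-2Q_2(V).
\]
By \eqref{eq:half}, the image of the projection $\mathcal E\to\mathcal K$ has dimension at most $\ell$.

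If $V=0$, then $I(\varphi,\beta)=0$, so $\varphi$ minimizes $I(\cdot\,,\beta)$. The Euler--Lagrange equation is $(D_\alpha+U)(r/U)=0$. Here $r/U=-2\chi\,\omega\cdot\psi$, and $(D_\alpha+U)(\chi\,\omega\cdot\psi)=\nabla\chi\cdot\omega\cdot\psi$. Hence $\chi$ is constant, and $\beta=-\nabla\tau$ away from $Z$. The harmonic form $\beta$ then has no periods, so $\beta=0$ and $\tau$ is constant. The kernel of the projection thus has dimension at most $2$, and $\dim\mathcal E\leq\ell+2$. Comparing with \eqref{eq:RR} and \eqref{eq:ell}, we find
\[
\ell+2d\leq\gamma\leq\ell+d .
\]
Therefore $d=0$. In particular, $\mathcal K=\mathcal H$ and $\ell=\gamma$.

\medskip\noindent\emph{Step 4: the index of $Q_s$.} Let $\mathcal Z$ be the space of closed $1$-forms of class $W^{1,2}$, and let $0<s<2$. On $\mathcal Z$, the $W^{1,2}$-norm is equivalent to $\|\dv V\|_{L^2}+\|V\|_{L^2}$. So $Q_s$ has discrete spectrum with respect to the $L^2$-norm, its index is finite, and its eigenvalues depend continuously on $s$. We claim that if $\beta\in\Lambda$ and $V\in\mathcal Z\setminus\{0\}$ satisfy
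\begin{equation}\label{eq:weak}
Q_s(V,W)=-\int_\Sigma\langle\beta,JW\rangle\qquad\text{for all }W\in\mathcal Z,
\end{equation}
then $Q_s(V)<0$. Indeed, $V$ is smooth by elliptic regularity. Define $\chi$ by the first equation of \eqref{eq:system}. Then \eqref{eq:weak} says that $J(\nabla\chi+BV-sU\rho^{-1}V)-\beta$ is orthogonal to all coclosed forms $JW$. It is therefore exact, and \eqref{eq:system} holds for some $\tau$. The claim follows from \eqref{eq:key} and from \eqref{eq:weak} with $W=V$.

Taking $\beta=0$ in the claim shows that $Q_s$ is nondegenerate. Its index is thus independent of $s\in(0,2)$. Let us check that this index is at most $\gamma$. By \eqref{eq:half}, the form $Q_2$ is positive definite on some subspace $\mathcal H_+\subset\mathcal H$ of dimension $\gamma$. The sum $\mathcal Z_+$ of $\mathcal H_+$ and the exact forms has codimension $\gamma$ in $\mathcal Z$. If the index were larger than $\gamma$, there would be $s_j\to2$ and $V_j\in\mathcal Z_+$ with $\|V_j\|_{L^2}=1$ and $Q_{s_j}(V_j)<0$. This forces $\|\dv V_j\|_{L^2}\to0$. A subsequence would then converge to a nonzero $V\in\mathcal H_+$ with $Q_2(V)\leq0$, which is impossible.

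\medskip\noindent\emph{Step 5: conclusion.} Fix $s\in(0,2)$. By nondegeneracy, \eqref{eq:weak} has a unique solution $V_\beta$ for every $\beta\in\Lambda$. Testing with $W=J\beta$ shows that $\beta\mapsto V_\beta$ is injective. By the claim of Step~4, the forms $V_\beta$ make up a $\gamma$-dimensional space on which $Q_s$ is negative definite. Since the index is at most $\gamma$, the form $Q_s$ is nonnegative on the $Q_s$-orthogonal complement of this space. By \eqref{eq:weak}, this complement does not depend on $s$. Letting $s\to0$, we obtain
\begin{equation}\label{eq:closed}
Q_0(W)\geq0\qquad\text{for all }W\in\mathcal Z\text{ such that }\int_\Sigma\beta\wedge W=0\text{ for all }\beta\in\Lambda .
\end{equation}
This applies to $W={\rm d}f$ and proves \eqref{eq:Poincare}.
\end{proof}

Summing \eqref{eq:Poincare} over the coordinate functions of an immersion and using \eqref{eq:immersion}, we get the following consequence.

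\begin{Corollary}\label{c:weighted}
Under the assumptions of Theorem~{\rm\ref{t:Poincare}}, every isometric immersion $\Sigma\to\R^N$ satisfies
\begin{equation}\label{eq:weighted}
\int_\Sigma\frac{U}{|\psi|^2}\leq\int_\Sigma\frac{|H_0|^2}{U|\psi|^2}.
\end{equation}
\end{Corollary}

\begin{Remarks}\label{r:Poincare}\quad
\begin{enumerate}
\item Suppose that $\Sigma$ bounds a domain in $\R^3$ and that $H>0$. The proof of Lemma~\ref{l:HM}, with $\varepsilon=0$, gives $\lambda(H)\geq1$. A parallel spinor of length one then restricts to a ground state for $U=H$, with $B=S$. In this case, \eqref{eq:Poincare} is exactly \eqref{eq:MTX}.
\item Up to a factor, $B$ is the energy-momentum tensor of $\psi$. The decomposition of $\nabla^\alpha\psi$ in Step~2 is the one underlying the spinorial Weierstrass representation \cite{Fr}. For other relations between zeros of spinors, the genus and Dirac eigenvalues, see \cite{Am,FLPP}.
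\item On the sphere, $|\psi|^2$ is determined by $U$ up to a constant factor. Indeed, by Theorem~\ref{t:Poincare}, evaluation at a point is injective on $\ker(D-U)$. The spinor bundle is a quaternionic line bundle, with a parallel quaternionic structure commuting with $D$. Hence any two ground states differ by a constant quaternion.
\end{enumerate}
\end{Remarks}

\section{Rigidity and a Shi--Tam-type inequality in every codimension}\label{s:appl}

We first show that, in dimension three, the rigidity theorem of Hang and Wang \cite[Proposition~2]{HW} only requires nonnegative scalar curvature.

\begin{Theorem}\label{t:rigidity}
Let $(M^3,g)$ be a compact connected oriented Riemannian manifold with $\mathrm{Scal}\geq0$ on $M$ and $H\geq0$ along $\partial M$. Let $\Sigma$ be a component of $\partial M$, of any genus, and let $\iota_0\colon\Sigma\to\R^N$ be an isometric immersion, of any codimension. If $H\geq|H_0|$ on $\Sigma$, then $\partial M=\Sigma$ and {\rm(R)} holds. In particular, $M$ is flat.
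\end{Theorem}

\begin{proof}
Suppose that $M$ is not flat. By Lemma~\ref{l:HM}, we have $c:=\lambda(H+\varepsilon)\geq1$ for some $\varepsilon>0$. The function $U=c(H+\varepsilon)$ satisfies $\lambda(U)=1$ and $U>|H_0|$ everywhere. This contradicts \eqref{eq:weighted}.

So $M$ is flat. Since $\Sigma$ is closed, $H_0\not\equiv0$, hence $H\not\equiv0$, and Theorem~\ref{t:MW} applies. The assumption $H\geq|H_0|$ forces equality in that theorem.
\end{proof}

\begin{Remark}
Suppose that $\partial M$ is connected. The flatness of $M$ in Theorem~\ref{t:rigidity} persists for isometric immersions into a flat torus of any dimension which extend continuously to $M$. Indeed, the forms ${\rm d}x_j$ then extend to closed forms on $M$, so that \eqref{eq:closed} applies to them by Stokes' formula, and \eqref{eq:weighted} follows as before. For instance, a minimal surface in a flat torus cannot be filled, inside that torus up to homotopy, by a manifold with $\mathrm{Scal}\geq0$ and $H>0$ inducing the given boundary metric. The flat solid torus shows that the extension hypothesis is necessary.
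\end{Remark}

We turn to the integral inequality. To remove the weight from \eqref{eq:weighted}, we look for a function $U$ which is almost inversely proportional to the density of its own ground state. This is where the genus matters, since we need the uniqueness in Remark~\ref{r:Poincare}(3).

\begin{Theorem}\label{t:sphere}
Let $\Sigma$ be a two-sphere with an arbitrary Riemannian metric, isometrically immersed in $\R^N$. Then every positive function $h$ on $\Sigma$ satisfies
\begin{equation}\label{eq:sphere}
\lambda(h)^2\int_\Sigma h\leq\int_\Sigma\frac{|H_0|^2}{h}.
\end{equation}
In particular, taking $h=1$, inequality \eqref{eq:Willmore} holds.
\end{Theorem}

\begin{proof}
There is nothing to prove if $\lambda(h)=0$. Otherwise, by scaling $h$, we may assume that $\lambda(h)=1$. Write $E[u]=\int_\Sigma hu\big/\int_\Sigma h$ and $v=|H_0|/h$. We must show that $E[v^2]\geq1$. Fix $0<\varepsilon<1$.

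Let $\rho\geq0$ be a smooth function with $E[\rho]=1$. Put $w=h/(\rho+\varepsilon)$, so that $\lambda(w)\geq\lambda(h/\varepsilon)>0$, and let $U=\lambda(w)w$. Let $\psi$ be a ground state for $U$ with $E[|\psi|^2]=1$. By Remark~\ref{r:Poincare}(3), the function $T\rho=|\psi|^2$ is well defined.

We claim that $T$ has a fixed point. Since $E[\rho+\varepsilon]=1+\varepsilon$, the integral $\int_\Sigma w^{-1}$ is bounded above and $\int_\Sigma w$ is bounded away from zero, independently of $\rho$. Testing \eqref{eq:lambda} with a fixed nowhere vanishing spinor field therefore bounds $\lambda(w)$, and hence $\sup U$, independently of $\rho$. Elliptic $L^p$-estimates for $D\psi=U\psi$ give $\|T\rho\|_{C^{0,1/2}}\leq C_0$. By the Schauder estimates, we can then choose $C_1,C_2,\dots$ successively so that $\|\rho\|_{C^{k,1/2}}\leq C_k$ implies $\|T\rho\|_{C^{k+1,1/2}}\leq C_{k+1}$. We take all $C_k\geq1$. The functions $\rho$ obeying all these bounds form a nonempty compact convex subset of $C^\infty(\Sigma)$, which $T$ preserves. On this set, $T$ is continuous, because ground states subconverge to ground states and the normalized density is unique. The Schauder--Tychonoff theorem proves the claim.

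We have thus found a ground state $\psi$, with density $\rho=|\psi|^2>0$, for a function of the form
\[
U=hu,\qquad u=\frac{c}{\rho+\varepsilon},\qquad E[\rho]=1,
\]
where $c>0$ is a constant. Since $\lambda(h)=1$, we have $\int_\Sigma h|\psi|^2\leq\int_\Sigma h^{-1}|D\psi|^2$, that is, $E[u^2\rho]\geq1$. The pointwise bounds $u^2\rho\leq cu$ and $u^2\rho\leq c^2/(4\varepsilon)$ give
\[
c\,E[u]\geq1,\qquad c^2\geq4\varepsilon .
\]
Together with $E[1/u]=(1+\varepsilon)/c$ and Jensen's inequality, the first of these yields
\begin{equation}\label{eq:u2}
E[u^2]\geq E[u]^2\geq\frac{E[u]}{E[1/u]}\geq\frac1{1+\varepsilon}.
\end{equation}

On the other hand, multiplying \eqref{eq:weighted} by $c$ gives
\[
E\Big[\frac{cu}{\rho}\Big]\leq E\Big[v^2\Big(1+\frac\varepsilon\rho\Big)\Big].
\]
Where $\rho\leq\sqrt\varepsilon$, we have $cu=c^2/(\rho+\varepsilon)\geq2\sqrt\varepsilon$. Elsewhere, $\varepsilon/\rho\leq\sqrt\varepsilon$. In both cases, $\varepsilon/\rho\leq\sqrt\varepsilon\,(1+cu/\rho)$. Let $K=\max v^2$ and assume that $K\sqrt\varepsilon<1$. Using $cu/\rho\geq u^2$ and \eqref{eq:u2}, we obtain
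\[
E[v^2]\geq(1-K\sqrt\varepsilon)\,E\Big[\frac{cu}{\rho}\Big]-K\sqrt\varepsilon\geq\frac{1-K\sqrt\varepsilon}{1+\varepsilon}-K\sqrt\varepsilon .
\]
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{Corollary}\label{c:main}
Let $(M^3,g)$ be a compact connected oriented Riemannian manifold with $\mathrm{Scal}\geq0$ on $M$ and $H\geq0$ along $\partial M$. Let $\Sigma$ be a component of $\partial M$ which is diffeomorphic to a sphere and on which $H>0$. Then every isometric immersion $\iota_0\colon\Sigma\to\R^N$ satisfies
\[
\int_\Sigma H\leq\int_\Sigma\frac{|H_0|^2}{H}.
\]
Equality holds if and only if $\partial M=\Sigma$ and {\rm(R)} holds.
\end{Corollary}

\begin{proof}
If $M$ is not flat, Lemma~\ref{l:HM} and Theorem~\ref{t:sphere} give $\varepsilon>0$, independent of $\iota_0$, such that
\begin{equation}\label{eq:gap}
\int_\Sigma(H+\varepsilon)\leq\int_\Sigma\frac{|H_0|^2}{H+\varepsilon}\leq\int_\Sigma\frac{|H_0|^2}{H}.
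\end{equation}
The inequality is then strict. If $M$ is flat, the result is Theorem~\ref{t:MW}.
\end{proof}

\begin{Remarks}\quad
\begin{enumerate}
\item By the pointwise comparison in \cite[Remarks~3.4]{GHR}, inequality \eqref{eq:main} implies the inequalities of \cite[Theorem~3.3]{GHR} in every degree $p$. For spherical boundaries of three-manifolds, the assumption made there on the Weitzenb\"ock curvature can thus be replaced by $\mathrm{Scal}\geq0$.
\item In the setting of Corollary~\ref{c:main}, consider
\[
\mathfrak m(\Sigma)=\frac1{8\pi}\,\inf_{\iota_0}\int_\Sigma\frac{|H_0|^2-H^2}{H},
\]
where the infimum runs over all isometric immersions into Euclidean spaces. Like the Brown--York mass, this number depends only on the induced metric and on $H$. By Nash's theorem, it is defined without any assumption on the Gauss curvature. It is nonnegative and vanishes for domains in $\R^3$. By \eqref{eq:gap}, it is positive whenever $M$ is not flat.
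\end{enumerate}
\end{Remarks}

\end{document}
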